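\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FR}{\operatorname{FillRad}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The filling radius of homogeneous lens spaces and circle bundles}
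\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Gromov's filling radius for all but finitely many homogeneous spherical space forms in each dimension. For the homogeneous lens space $\Sp^d/\Z_p$ it is at most $\frac{\pi}{2p}\cdot\frac{d+1}{d+2}$, with equality exactly when $p\ge d+1$. For $d=3$ we determine it for every $p$. The same method gives the filling radius of principal circle bundles with short fibres, for arbitrary coefficients, in terms of the Euler class.
\end{abstract}
\maketitle

\section{Introduction}

Gromov's filling radius~\cite{G} measures how far a closed Riemannian manifold has to be thickened, inside the space of its bounded functions, before its fundamental class becomes a boundary. Its exact value is known for very few manifolds; see the discussion in~\cite{CG}. Katz computed it for round spheres and real projective spaces~\cite{K1}, and with rational coefficients for complex projective spaces~\cite{K2}. The integral values for the latter are the subject of the recent preprint~\cite{CP}. To our knowledge, the value was not known for any spherical space form whose fundamental group has more than two elements.

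Let $d\ge3$ be odd, and let $L^d_p$ be the quotient of the unit sphere $\Sp^d\subset\C^{(d+1)/2}$ by the $p$th roots of unity. We prove in Theorems~\ref{thm:lens} and~\ref{thm:strict} that
\begin{equation}\label{eq:main}
\FR(L^d_p)\le\frac{\pi}{2p}\cdot\frac{d+1}{d+2},
\quad\text{with equality if and only if }p\ge d+1.
\end{equation}
In dimension three this leaves one new case, $p=3$, which we settle in Theorem~\ref{thm:three}. With $\alpha\coloneqq\pi/15$ and
\begin{equation}\label{eq:cstar}
c_*\coloneqq\frac{\cos^22\alpha+\cos\alpha\cos4\alpha}{2\cos2\alpha+\cos\alpha-\cos4\alpha}=0.69709\ldots,
\end{equation}
the complete list is as follows. Its first two entries are due to Katz.
\begin{center}
\begin{tabular}{lcccc}
\toprule
& $p=1$ & $p=2$ & $p=3$ & $p\ge4$\\
\midrule
$\FR(L^3_p)$ & $\frac12\arccos(-\frac14)$ & $\frac\pi6$ & $\frac12\arccos c_*$ & $\frac{2\pi}{5p}$\\
\bottomrule
\end{tabular}
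\end{center}
The method also applies to binary dihedral quotients. As a result, in each odd dimension $d$, all but finitely many homogeneous spherical space forms $M$ satisfy
\[
\FR(M)=\frac{d+1}{4(d+2)}\,\sys(M),
\]
where $\sys$ is the length of a shortest noncontractible loop; see Corollary~\ref{cor:space-forms}. For comparison, Gromov's inequality $\sys\le6\FR$ and the estimate of Cuerno and Guijarro~\cite{CG} for Riemannian submersions place $\FR(L^d_p)$ between $\pi/(3p)$ and $\pi/(2p)$ when $p\ge2$. The latter estimate bounds the filling radius by half the largest diameter of a fibre, and \eqref{eq:main} shows that the factor one half cannot be improved independently of the dimension.

The reason for \eqref{eq:main} is that a lens space is a twisted circle bundle. A circle of length $\ell$ has filling radius $\ell/6$, but the fibres of a bundle cannot in general be filled consistently at that radius. For a principal circle bundle $M$ with Euler class $e$ and sufficiently short fibres of length $\ell$, Theorem~\ref{thm:bundles} gives
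\begin{equation}\label{eq:bundles}
\FR(M)=\frac{k\ell}{2(2k+1)},
\qquad
k=\min\{j\ge1:(2j+1)!!\,e^j=0\},
\end{equation}
where $(2j+1)!!=1\cdot3\cdots(2j+1)$. This covers collapsed Berger spheres and Heisenberg nilmanifolds.

We build on the known topology of thickenings of a single circle. Katz~\cite{K3} found that a $3$-sphere appears beyond the filling radius, and Adamaszek and Adams~\cite{AA} showed that all odd spheres appear in turn. Adams, Bush and Frick~\cite{ABF} related these spheres to the odd trigonometric moments studied by Barvinok and Novik~\cite{BN}. Adams, Lagoda, Moy, Sadovek and De Saha~\cite{ALMSD} identified the circle action on them, and the factor $(2j+1)!!$ occurs in their equivariant cohomology ring. Characteristic classes enter the filling radius problem in~\cite{CP}, and the Euler class of a circle bundle is used to bound Urysohn width in~\cite{ABG}.

The main task here is the lower bound, since a filling need not respect the fibres. We assign to each measure of small support a fibre and finitely many moments on that fibre. The moments can vanish only if the support contains a star polygon that winds several times around the fibre, and such a polygon is too long. The proof works up to the exact threshold $p=d+1$. Below the threshold the star can be shortened by moving it off the fibre. We do not determine the resulting value when $d\ge5$.

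\begin{Que}\label{que:small}
What is the filling radius of $L^d_p$ for $d\ge5$ and $3\le p\le d$?
\end{Que}

Section~\ref{sec:fillings} contains two general tools for estimating the filling radius. Section~\ref{sec:bundles} treats circle bundles, and Section~\ref{sec:lens} treats lens spaces and the other space forms. Section~\ref{sec:question} gives bounds for Question~\ref{que:small} and a candidate for its answer.

\section{Fillings and measures}\label{sec:fillings}

\subsection{Filling radius}

Let $M$ be a closed connected Riemannian manifold of dimension $d$. The map $x\mapsto\dist_x\coloneqq\dist(x,\cdot)$ embeds $M$ isometrically in the space $\ell_\infty(M)$ of bounded functions. For $r>0$ put
\[
N_r(M)\coloneqq\{g\in\ell_\infty(M):\norm{g-\dist_x}<r/2\text{ for some }x\in M\}.
\]
If $M$ is oriented over a nonzero commutative ring $R$, then
\[
\FR(M;R)\coloneqq\tfrac12\inf\{r>0:[M]=0\text{ in }H_d(N_r(M);R)\}.
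\]
We omit $R$ when $R=\Z$. The parameter $r$ is the usual Vietoris--Rips scale: by the isomorphism theorem of Lim, M\'emoli and Okutan~\cite{LMO}, $N_r(M)$ is homotopy equivalent to the complex of finite subsets of $M$ of diameter less than $r$. The next two lemmas are elementary forms of this correspondence.

\subsection{Carriers}

A \emph{carrier} on a compact metric space $W$ is a family of nonempty sets $A_w\subset M$, $w\in W$, whose graph is closed in $W\times M$. We write $\diam A\coloneqq\max_w\diam A_w$. The maximum is attained by compactness. A \emph{selection} of $A$ at scale $r$ is a continuous map $F:W\to N_r(M)$ with
\[
\norm{F(w)-\dist_x}<r/2\qquad\text{for all }w\in W\text{ and }x\in A_w.
\]

\begin{Lem}\label{lem:carrier}
If $\diam A<r$, then $A$ has a selection at scale $r$, and any two selections are homotopic.
\end{Lem}

\begin{proof}
The function
\[
g_w\coloneqq\tfrac12\Bigl(\max_{x\in A_w}\dist_x+\min_{x\in A_w}\dist_x\Bigr)
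\]
is within $\frac12\diam A<r/2$ of $\dist_x$ for every $x\in A_w$. Since the graph is compact, it is within less than $r/2$ of $\dist_x$ for every $x\in A_{w'}$ when $w'$ is near $w$. The condition on $F(w)$ is convex, so a partition of unity combines finitely many $g_w$ into a selection. By the same convexity, the linear homotopy between two selections stays in $N_r(M)$.
\end{proof}

Thus $A$ induces a map $H_*(W;R)\to H_*(N_r(M);R)$, compatibly with restriction to closed subsets of $W$. The carrier $A_x=\{x\}$ on $W=M$ induces the same map as the inclusion.

\subsection{Measures}

Let $\cP_r(M)$ be the space of finitely supported probability measures on $M$ whose support has diameter less than $r$, with the weak topology. This is the metric thickening of~\cite{AAF}. Let $\delta:M\to\cP_r(M)$ send a point to its Dirac mass.

\begin{Lem}\label{lem:measures}
There is a continuous map $\Phi:N_r(M)\to\cP_r(M)$ with the following property. If $F$ is a selection of a carrier $A$ at scale $r$, and $\nu:W\to\cP_r(M)$ is continuous with $\spt\nu_w\subset A_w$, then $\Phi\circ F$ is homotopic to $\nu$.

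In particular, $\FR(M;R)\ge r/2$ whenever there is a continuous map $\Psi:\cP_r(M)\to Y$ with $(\Psi\circ\delta)_*[M]\ne0$ in $H_d(Y;R)$.
\end{Lem}

\begin{proof}
Take a locally finite partition of unity $(\varphi_x)_{x\in M}$ on $N_r(M)$ subordinate to the open balls of radius $r/2$ about the functions $\dist_x$. Put $\Phi(g)\coloneqq\sum_x\varphi_x(g)\delta_x$. All points in the supports of $\Phi(F(w))$ and $\nu_w$ are at distance less than $r/2$ from $F(w)$, so the linear homotopy stays in $\cP_r(M)$. For the last statement, take $A_x=\{x\}$ and $\nu=\delta$.
\end{proof}

\section{Circle bundles}\label{sec:bundles}

Let $\pi:M\to B$ be a smooth circle bundle whose fibres have length at most $\ell$, and put
\[
r_k\coloneqq\frac{k}{2k+1}\,\ell.
\]
We parametrize each fibre by $\R/2\pi\Z$, proportionally to arc length. This \emph{angle coordinate} is unique up to rotations and reflections.

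For $k\ge1$, let $V_k$ be the $2k$-dimensional space of real trigonometric polynomials with frequencies $1,3,\ldots,2k-1$. We give it the $L^2$-norm, scaled so that $\cos t$ has norm one. Taking this space on every fibre gives a vector bundle $E_k$ over $B$, whose unit sphere bundle we denote by $Y_k$. Identifying a point $x$ of a fibre with $t\mapsto\cos(t-x)$, we have
\[
M=Y_1\subset Y_2\subset Y_3\subset\cdots.
\]

\subsection{Injective hull}

The injective hull of the circle of length $2\pi$ can be modelled by the $1$-Lipschitz functions satisfying $f(t+\pi)=-f(t)$; see~\cite[\S2.2]{LMWWZ}, and~\cite[\S4]{Z} for this centred form. We map the fibres of $Y_{k+1}$ into this model and record where each function attains its maximum.

\begin{Lem}\label{lem:hull}
For $k\ge1$ there is a carrier $A$ on $Y_{k+1}$ with $\diam A\le r_k$ and $A_x=\{x\}$ for $x\in M$. Each set $A_P$ lies in the fibre on which $P$ is defined.
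\end{Lem}

\begin{proof}
For a unit vector $P\in V_{k+1}$, put
\[
f_P(t)\coloneqq\frac12\int_{t-\pi}^t\sgn P'(s)\,ds.
\]
This is the unique Lipschitz function with $f_P'=\sgn P'$ almost everywhere and $f_P(t+\pi)=-f_P(t)$. It is therefore independent of the angle coordinate. By dominated convergence it depends continuously on $P$. Let $A_P$ be the set where $f_P$ attains its maximum $h$. These sets form a carrier, and $A_P=\{x\}$ for $P=\cos(\cdot-x)$.

The polynomial $P'$ has at most $4k+2$ zeros. Between consecutive zeros $f_P$ has constant slope $\pm1$, and $|f_P|\le h$, so these arcs have length at most $2h$. Hence $2h\ge\pi/(2k+1)$. If $s,t\in A_P$ have angular distance $\varphi\le\pi$, then
\[
2h=f_P(s)-f_P(t+\pi)\le\pi-\varphi.
\]
Thus $\varphi\le2\pi k/(2k+1)$, which corresponds to a length of at most $r_k$.
\end{proof}

\subsection{The Euler class}

\begin{Lem}\label{lem:euler}
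If $2k\ge d$, then $[M]=0$ in $H_d(Y_{k+1};R)$. If $B$ is oriented and $M$ is a principal bundle with Euler class $e$, then for every $k\ge0$,
\[
[M]=0\text{ in }H_d(Y_{k+1};R)
\quad\Longleftrightarrow\quad
(2k+1)!!\,e^k=0\text{ in }H^{2k}(B;R).
\]
\end{Lem}

\begin{proof}
The projection $q:Y_{k+1}\to B$ has fibre $\Sp^{2k+1}$, so it induces isomorphisms in homology and cohomology up to degree $2k$. The first claim follows because $\dim B=d-1$.

In the principal case the polynomials of frequency $j$ form an oriented plane bundle with Euler class $\pm je$. The orthogonal complement $E'$ of $E_1$ in $E_{k+1}$ therefore has Euler class $\pm(2k+1)!!\,e^k$. The submanifold $M\subset Y_{k+1}$ is the transverse zero set of the section of $q^*E'$ given by orthogonal projection. Hence $[M]$ is Poincar\'e dual to $\pm q^*\bigl((2k+1)!!\,e^k\bigr)$, and $q^*$ is injective in degree $2k$.
\end{proof}

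Lemmas~\ref{lem:carrier}, \ref{lem:hull} and~\ref{lem:euler} give an upper bound that needs no further assumption on the metric.

\begin{Prop}\label{prop:upper}
If $[M]=0$ in $H_d(Y_{k+1};R)$, then $\FR(M;R)\le r_k/2$. In particular, this holds for $k=\lceil d/2\rceil$, so that for odd $d$,
\[
\FR(M;R)\le\frac{d+1}{4(d+2)}\,\ell.
\]
\end{Prop}

\subsection{Moments}

Fix $k\ge1$. To a positive measure $\nu$ on a fibre we assign the polynomial
\[
Q_\nu(t)\coloneqq\int\sum_{j=0}^{k-1}\cos\bigl((2j+1)(t-s)\bigr)\,d\nu(s)\in V_k.
\]
The map $x\mapsto Q_{\delta_x}/\norm{Q_{\delta_x}}$ is homotopic to the inclusion $M\subset Y_k$, by scaling the terms with $j\ge1$ to zero.

The following lemma is a form of the result of Adams, Bush and Frick~\cite{ABF} on vanishing odd moments. We prove it because we need the cyclic structure as well as the diameter bound.

\begin{Lem}\label{lem:moments}
Let $\nu\ne0$ be a finitely supported positive measure on $\R/2\pi\Z$ whose support contains no antipodal pair. If $Q_\nu=0$, then there are real numbers $\theta_j$, $j\in\Z$, representing exactly $2k+1$ points of $\spt\nu$, such that
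\[
\theta_{j+2k+1}=\theta_j+2\pi k,\qquad
0<\theta_{j+1}-\theta_j<\pi<\theta_{j+2}-\theta_j<2\pi.
\]
\end{Lem}

\begin{proof}
The equation $Q_\nu=0$ consists of $2k$ real linear conditions. By Carath\'eodory's theorem we may assume that $\nu$ has $m\le2k+1$ atoms. Let $\sigma$ be $\nu$ minus its antipodal image. This signed measure has $2m$ atoms and annihilates all trigonometric polynomials of degree at most $2k$.

Suppose that the signs of its atoms change $2s$ times around the circle, and choose a point $t_a$ in each gap where they change. Then $\prod_a\sin((t-t_a)/2)$ is a trigonometric polynomial of degree $s$ with nonzero integral against $\sigma$. Thus $s\ge2k+1$. It follows that $m=2k+1$ and that the signs alternate.

List the lifts of the atoms to $\R$ in increasing order as $a_j$, $j\in\Z$, with $a_0$ representing a positive atom. Then $a_{j+m}=a_j+\pi$. The numbers $\theta_j\coloneqq a_{2kj}$ have the stated properties, since $0<2k<m<4k<2m$ and $k$ is prime to $m$.
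\end{proof}

\subsection{Short fibres}

Let $B$ be a closed connected oriented Riemannian manifold. Let $\pi:M\to B$ be a principal circle bundle with Euler class $e$, and let $\vartheta$ be a connection form with integral $2\pi$ over each fibre. The fibres have length $\ell$ in the metric
\[
g_\ell\coloneqq\pi^*g_B+\Bigl(\frac{\ell}{2\pi}\Bigr)^2\vartheta^2.
\]

\begin{Thm}\label{thm:bundles}
Let $k\ge1$ be the least integer with $(2k+1)!!\,e^k=0$ in $H^{2k}(B;R)$. For all sufficiently small $\ell$,
\[
\FR(M,g_\ell;R)=\frac{k\ell}{2(2k+1)}.
\]
\end{Thm}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. By Lemma~\ref{lem:euler}, $[M]\ne0$ in $H_d(Y_k;R)$. Put $r\coloneqq r_k$. By Lemma~\ref{lem:measures} it suffices to construct $\Psi:\cP_r(M)\to Y_k$ with $\Psi\circ\delta$ homotopic to the inclusion. Below, $C$ denotes constants independent of $\ell$.

Embed $B$ smoothly in a Euclidean space. For $\mu\in\cP_r(M)$, let $b=b(\mu)$ be the point of $B$ nearest to the mean of $\pi_\#\mu$. For small $\ell$ this is well defined and continuous, $b(\delta_x)=\pi(x)$, and $\pi(\spt\mu)$ lies within distance $Cr$ of $b$.

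Fix $\rho>0$ below the injectivity radius of $B$. Radial parallel transport maps the part of $M$ over the ball of radius $\rho$ about $b$ to the fibre over $b$. Denote this map by $\tau_b$, and let $\theta$ be the angle coordinate composed with $\tau_b$, oriented so that
\[
\vartheta=d\theta+\pi^*\eta_b.
\]
In normal coordinates the coefficients of the $1$-form $\eta_b$ have $C^1$-norm at most $C$. Put $\nu\coloneqq(\tau_b)_\#\mu$. The polynomial $Q_\nu\in E_k$ depends continuously on $\mu$. We show that it never vanishes, so that $\Psi(\mu)\coloneqq Q_\nu/\norm{Q_\nu}$ is the required map.

A minimizing geodesic between two points of $\spt\mu$ has length less than $r$. For small $\ell$ it lies over the ball, and along it $\theta$ changes by at most
\[
\frac{2\pi r}{\ell}+Cr=\frac{2\pi k}{2k+1}+Cr<\pi.
\]
In particular $\spt\nu$ contains no antipodal pair. Suppose that $Q_\nu=0$. Choose points of $\spt\mu$ over the $2k+1$ points given by Lemma~\ref{lem:moments}, and join consecutive ones by minimizing geodesics. We obtain a closed curve $\gamma$ of length $|\gamma|<(2k+1)r=k\ell$ with $\int_\gamma d\theta=2\pi k$.

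Let $h$ be the length of $\pi\circ\gamma$. Subtracting from $\eta_b$ the form with constant coefficients that agrees with it at one point of this loop gives $|\int_{\pi\circ\gamma}\eta_b|\le Ch^2$. Therefore
\[
|\gamma|^2\ge h^2+\Bigl(\frac{\ell}{2\pi}\int_\gamma\vartheta\Bigr)^2
\ge k^2\ell^2+h^2\bigl(1-Ck\ell^2\bigr)\ge k^2\ell^2
\]
for small $\ell$, a contradiction.
\end{proof}

\section{Lens spaces}\label{sec:lens}

Write $d=2n+1\ge3$ and $\zeta\coloneqq e^{2\pi\ii/p}$, and let $M\coloneqq L^d_p$. We denote the class of $z\in\Sp^d\subset\C^{n+1}$ by $[z]$ and spherical distance by $\angle$. The Hopf map makes $M$ a principal circle bundle over $\CP^n$. Its Euler class is $p$ times a generator. Its fibres are isometrically embedded circles of length $2\pi/p$, so that
\[
r_k=\frac{2\pi k}{p(2k+1)}.
\]
On the fibre through $[u]$ we use the angle coordinate $t\mapsto[e^{\ii t/p}u]$. By Lemma~\ref{lem:euler},
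\begin{equation}\label{eq:survival}
[M]\ne0\text{ in }H_d(Y_k;\Z)\qquad\text{for }1\le k\le n+1.
\end{equation}
Proposition~\ref{prop:upper} gives the inequality in~\eqref{eq:main}.

\subsection{Phases}

Call a sequence $(z_j)_{j\in\Z}$ in $\Sp^d$ a \emph{$k$-star of scale $r$} if, for all $j$,
\begin{equation}\label{eq:star}
z_{j+2k+1}=\zeta^kz_j,\qquad
\angle(z_j,z_{j+1})<r,\qquad
\angle(z_j,\zeta^{-1}z_{j+2})<r.
\end{equation}
For a probability measure $\mu$ on $M$, let
\[
T_\mu\coloneqq\int\langle\,\cdot\,,z\rangle\,z\,d\mu([z]).
\]
This is a positive semidefinite Hermitian operator of trace one, and
\[
\tr T_\mu^2=\iint|\langle z,w\rangle|^2\,d\mu([z])\,d\mu([w]).
\]

\begin{Prop}\label{prop:phases}
Let $0<r<\pi/2$, and let $\kappa\in[1/\sqrt2,1)$ satisfy
\begin{equation}\label{eq:hypotheses}
\tr T_\mu^2>\kappa^2\ \text{ for all }\mu\in\cP_r(M),
\qquad
\sin\frac r2\le\kappa\sin\frac{\pi}{2p}.
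\end{equation}
Suppose that there is no $k$-star of scale $r$. Then there is a continuous map $\Psi:\cP_r(M)\to Y_k$ with $\Psi(\delta_x)=Q_{\delta_x}/\norm{Q_{\delta_x}}$. It commutes with the unitary and antiunitary maps of $\C^{n+1}$.
\end{Prop}

\begin{proof}
The largest eigenvalue of $T_\mu$ is at least $\tr T_\mu^2>\kappa^2\ge1/2$. It is therefore simple, and its eigenline depends continuously on $\mu$. Let $u$ be a unit vector on this line. The eigenvalue equals $\int|\langle z,u\rangle|^2\,d\mu$, so the measure
\[
\mu'\coloneqq\bigl(|\langle z,u\rangle|-\kappa\bigr)_+\,\mu
\]
is nonzero. Let $\nu$ be its image in the fibre through $[u]$ under
\[
[z]\longmapsto\Bigl[\frac{\langle z,u\rangle}{|\langle z,u\rangle|}\,u\Bigr].
\]
The angle coordinate of this image point is $p\arg\langle z,u\rangle$. The measure $\nu$ does not depend on the choice of $u$, and $Q_\nu\in E_k$ depends continuously on $\mu$. If $\mu=\delta_x$, then $\nu$ is a positive multiple of $\delta_x$. It remains to show that $Q_\nu\ne0$, since $\Psi(\mu)\coloneqq Q_\nu/\norm{Q_\nu}$ then has all the stated properties.

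Represent two points of $\spt\mu'$ by $z$ and $w$ with $\angle(z,w)<r$. Let $\varphi\in(-\pi,\pi]$ be the argument of $\langle w,u\rangle/\langle z,u\rangle$. Both inner products have modulus greater than $\kappa$, so
\[
2\kappa\sin\frac{|\varphi|}2\le|\langle w-z,u\rangle|\le|w-z|<2\sin\frac r2.
\]
By~\eqref{eq:hypotheses}, $|\varphi|<\pi/p$. Thus $\spt\nu$ contains no antipodal pair. Moreover, for given $z$ only one representative of $[w]$ satisfies $|\varphi|<\pi/p$. That representative must be the one at distance less than $r$ from $z$.

Suppose that $Q_\nu=0$, and take the numbers $\theta_j$ from Lemma~\ref{lem:moments}. Choose points $x_j\in\spt\mu'$ over them with $x_{j+2k+1}=x_j$. Let $z_j$ be the representative of $x_j$ with $\arg\langle z_j,u\rangle\equiv\theta_j/p$ modulo $2\pi$. Then $z_{j+2k+1}=\zeta^kz_j$. For the pairs $(z_j,z_{j+1})$ and $(z_j,\zeta^{-1}z_{j+2})$, the values of $\varphi$ are
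\[
\frac{\theta_{j+1}-\theta_j}{p}
\quad\text{and}\quad
\frac{\theta_{j+2}-\theta_j-2\pi}{p}.
\]
Both have modulus less than $\pi/p$. Hence $(z_j)$ is a $k$-star of scale $r$, contrary to our assumption.
\end{proof}

\subsection{The case \texorpdfstring{$p\ge d+1$}{p>=d+1}}

\begin{Lem}\label{lem:range}
If $p\ge4$ and $1\le k\le p/2$, then Proposition~\ref{prop:phases} applies with $r=r_k$ and $\kappa=\cos r_k$.
\end{Lem}

\begin{proof}
Since $2k\le p$, a $k$-star would satisfy
\[
\angle(z_0,z_{2k+1})=\frac{2\pi k}p=(2k+1)r_k,
\]
which contradicts the triangle inequality.

We have $r_k\le\pi/5$, so $\kappa>1/\sqrt2$. Any two points $[z],[w]$ at distance less than $r_k$ satisfy $|\langle z,w\rangle|>\kappa$. This gives the first condition in~\eqref{eq:hypotheses}.

The second condition reads $\sin(r_k/2)/\cos r_k\le\sin(\pi/(2p))$. The left side increases with $k$, so we may assume $k\ge2$. Put $m\coloneqq2k+1$, $\lambda\coloneqq(m-1)/m$ and $\beta\coloneqq\pi/(2p)\le\pi/(2m-2)$. The condition becomes
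\[
\frac{\sin\lambda\beta}{\sin\beta}\le\cos2\lambda\beta.
\]
The left side increases with $\beta$, because $x\cot x$ is decreasing, and the right side decreases. It therefore suffices to take $\beta=\pi/(2m-2)$, that is, to prove
\begin{equation}\label{eq:trig}
\sin\frac{\pi}{2m}\le\cos\frac\pi m\,\sin\frac{\pi}{2m-2}.
\end{equation}
For $m=5$ we have
\[
\frac{\sin^2(\pi/10)}{\cos^2(\pi/5)}=\frac{7-3\sqrt5}{2}<0.146<\frac{2-\sqrt2}{4}=\sin^2\frac\pi8.
\]
For $m\ge7$ the right side of~\eqref{eq:trig} is at least
\[
\frac{\pi}{2m-2}\Bigl(1-\frac{\pi^2}{2m^2}-\frac{\pi^2}{24(m-1)^2}\Bigr)
\ge\frac{\pi}{2m-2}\Bigl(1-\frac6{m^2}\Bigr)\ge\frac{\pi}{2m}.\qedhere
\]
\end{proof}

\begin{Thm}\label{thm:lens}
Let $p\ge d+1$. Let $k$ be the least positive integer such that $k=n+1$ or $(2k+1)!!\,p^k=0$ in $R$. Then
\[
\FR(L^d_p;R)=\frac{\pi k}{p(2k+1)}.
\]
In particular, equality holds in~\eqref{eq:main}, both with integer and with rational coefficients.
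\end{Thm}

\begin{proof}
By Lemma~\ref{lem:euler}, the class $[M]$ vanishes in $H_d(Y_{k+1};R)$ but not in $H_d(Y_k;R)$. Proposition~\ref{prop:upper} gives the upper bound. Since $2k\le d+1\le p$, Lemmas~\ref{lem:range} and~\ref{lem:measures} give the lower bound.
\end{proof}

For example, over a field of odd characteristic $q$ not dividing $p$, the theorem holds with $k=\min\{d+1,q-1\}/2$.

\subsection{The case \texorpdfstring{$p\le d$}{p<=d}}

In this subsection $k\coloneqq n+1$ and $m\coloneqq2k+1=d+2$. We construct a filling from a single $(d+1)$-simplex. Its vertices form a star that has been moved off a fibre, and its proper faces are moved back onto that fibre.

Let $\Delta$ be the simplex of probability vectors $\lambda=(\lambda_j)_{j\in\Z/m\Z}$, and put
\[
I(\lambda)\coloneqq\{j:\lambda_j\ge\tfrac12\max\lambda\}.
\]
For $\lambda\in\partial\Delta$, let $w_a(\lambda)$ be the weights with sum one that are proportional to $(\frac12\max\lambda-\lambda_a)_+$. They vanish for $a\in I(\lambda)$. Define
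\[
h_j(\lambda)\coloneqq-\sum_aw_a(\lambda)\,\overline{j-a},
\]
where the bar denotes the residue in $\{0,\ldots,m-1\}$. If $j,j+b\in I(\lambda)$ and $1\le b<m$, then
\begin{equation}\label{eq:h}
-b\le h_{j+b}-h_j\le m-b,
\qquad
h_{j+b}-h_j=-1\ \text{ if }b=1.
\end{equation}
Indeed, $\overline{j+b-a}-\overline{j-a}$ is $b$ or $b-m$, and for $b=1$ the second value occurs only when $a=j+1$.

Put $\theta_j\coloneqq2\pi kj/m$. Choose $0<s_0<1$ and $0<\varepsilon_0<2\pi/(m(m-2))$, and consider the $(d+1)$-ball
\[
W\coloneqq(\Delta\times\{0\})\cup(\partial\Delta\times[0,1]).
\]
For $(\lambda,\tau)\in W$, set $s\coloneqq(1-\tau)s_0$, $\varepsilon\coloneqq\tau\varepsilon_0$ and
\[
x_j\coloneqq\Bigl[\sqrt{1-s}\,e^{\ii(\theta_j+\varepsilon h_j(\lambda))/p},\ \sqrt s\,e^{\ii(1/p+2)\theta_j},\ 0,\ldots,0\Bigr].
\]
Here $\varepsilon h_j$ is understood to be zero when $\tau=0$. The point $x_j\in M$ depends only on $j$ modulo $m$, and it is continuous on $W$. Hence
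\[
A_{(\lambda,\tau)}\coloneqq\{x_j:j\in I(\lambda)\}
\]
is a carrier. If $t\in(-\pi,\pi)$ is congruent to $\theta_l-\theta_j$ modulo $2\pi$, then
\begin{equation}\label{eq:distances}
\cos\dist(x_j,x_l)\ge(1-s)\cos\frac{t+\varepsilon(h_l-h_j)}{p}+s\cos\Bigl(\Bigl(\frac1p+2\Bigr)t\Bigr).
\end{equation}
We call the pairs $\{j,j+1\}$ \emph{long}. They have $|t|=2\pi k/m$, while all other pairs have $|t|\le2\pi(k-1)/m$.

\begin{Lem}\label{lem:simplex}
If $\diam A<r_k$, then $\FR(M)\le\frac12\max\{\diam A,r_{k-1}\}$.
\end{Lem}

\begin{proof}
Let $\max\{\diam A,r_{k-1}\}<r\le r_k$. On $\partial W=\partial\Delta\times\{1\}$ the carrier takes values in the fibre $S$ through $[1,0,\ldots,0]$. It thus defines a class $c\in H_d(N_r(S);\Z)$.

Adamaszek and Adams~\cite{AA} proved that the Vietoris--Rips complex of a geodesic circle, formed with diameters less than $r$, is homotopy equivalent to $\Sp^{2k-1}$ for $r_{k-1}<r\le r_k$. By~\cite{LMO} it follows that $H_d(N_r(S);\Z)\cong\Z$. We claim that $c$ is a generator.

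By Lemma~\ref{lem:moments}, $Q_\nu\ne0$ for all $\nu\in\cP_r(S)$, because $m$ steps of angular length less than $2\pi k/m$ cannot add up to $2\pi k$. So $\nu\mapsto Q_\nu/\norm{Q_\nu}$ maps $\cP_r(S)$ to the unit sphere of $V_k$. By Lemma~\ref{lem:measures}, the image of $c$ in this sphere is represented by the map $\lambda\mapsto Q_{\nu_\lambda}/\norm{Q_{\nu_\lambda}}$ on $\partial\Delta$, where
\[
\nu_\lambda\coloneqq\sum_j\bigl(\lambda_j-\tfrac12\max\lambda\bigr)_+\,\delta_{\theta_j+\varepsilon_0h_j(\lambda)}.
\]
Decrease first $\varepsilon_0$ and then the factor $\frac12$ to zero. Throughout this homotopy the measures have at most $2k$ atoms. By~\eqref{eq:h} and the bound on $\varepsilon_0$, their angular distances are at most $2\pi k/m<\pi$. Lemma~\ref{lem:moments} shows that $Q$ does not vanish on them.

At the end we obtain the radial projection of $\lambda\mapsto\sum_j\lambda_jQ_{\delta_{\theta_j}}$. The frequencies $\pm1,\pm3,\ldots,\pm(2k-1)$ represent each nonzero residue modulo $m$ once. The polynomials $Q_{\delta_{\theta_j}}$ are therefore the vertices of a regular simplex centred at the origin of $V_k$. The map has degree $\pm1$, which proves the claim.

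Since $\ell_\infty(M)$ is an injective metric space, the inclusion $S\subset M$ extends to a $1$-Lipschitz map $\ell_\infty(S)\to\ell_\infty(M)$. This map sends $N_r(S)$ into $N_r(M)$ and selections to selections. It sends $c$ to zero, because $A$ extends over the ball $W$. Hence it vanishes on $H_d(N_r(S);\Z)$.

Finally, $Y_k$ is an oriented $\Sp^d$-bundle over a base of dimension $d-1$. By the Gysin sequence, $H_d(Y_k;\Z)$ is generated by the sphere over $\pi(S)$, so $[M]$ is a multiple of this sphere. The carrier of Lemma~\ref{lem:hull} on $Y_k$ has diameter at most $r_{k-1}<r$, and on this sphere it takes values in $S$. Consequently $[M]=0$ in $H_d(N_r(M);\Z)$.
\end{proof}

\begin{Thm}\label{thm:strict}
If $1\le p\le d$, then the inequality in~\eqref{eq:main} is strict.
\end{Thm}

\begin{proof}
For a long pair in $I(\lambda)$, \eqref{eq:h} and~\eqref{eq:distances} give
\[
\cos\dist(x_j,x_{j+1})\ge(1-s)\cos\Bigl(r_k-\frac\varepsilon p\Bigr)+s\cos\Bigl(r_k-\frac{2\pi}m\Bigr).
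\]
The assumption $p<2k$ means that $r_k>\pi/m$, so $|r_k-2\pi/m|<r_k$. Since $s$ and $\varepsilon$ never vanish together, the right side exceeds $\cos r_k$.

For $s=\varepsilon=0$, all other pairs are at distance at most $2\pi(k-1)/(mp)<r_k$. Hence $\diam A<r_k$ when $s_0$ and $\varepsilon_0$ are small, and Lemma~\ref{lem:simplex} applies.
\end{proof}

\subsection{The case \texorpdfstring{$d=p=3$}{d=p=3}}

Here $k=2$ and $m=5$. With $\alpha=\pi/15$ we have $r_1=10\alpha/3$ and $r_2=4\alpha$. Consider the two points
\[
P_0\coloneqq(\cos4\alpha,\cos2\alpha),\qquad
P_1\coloneqq(\cos2\alpha,-\cos\alpha)
\]
of the plane. The segment between them has negative slope and meets the diagonal at
\[
(1-s_0)P_0+s_0P_1=(c_*,c_*),
\qquad
s_0\coloneqq\frac{\cos2\alpha-\cos4\alpha}{2\cos2\alpha+\cos\alpha-\cos4\alpha}=0.1144\ldots,
\]
with $c_*$ as in~\eqref{eq:cstar}. Put $r_*\coloneqq\arccos c_*=0.7994\ldots$, so that $r_1<r_*<r_2$.

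\begin{Thm}\label{thm:three}
$\FR(L^3_3)=\frac12\arccos c_*$.
\end{Thm}

\begin{proof}
For the upper bound, use the carrier $A$ with this value of $s_0$ and with $\varepsilon_0\coloneqq\alpha$. Every pair that is not long has the form $\{j,j+2\}$, with $t=-6\alpha$. By~\eqref{eq:h} and~\eqref{eq:distances}, the cosines of the distances in $A_{(\lambda,\tau)}$ are at least
\begin{align*}
u(\tau)&\coloneqq(1-s)\cos(4\alpha-\tau\alpha/3)+s\cos2\alpha&&\text{for long pairs},\\
v(\tau)&\coloneqq(1-s)\cos(2\alpha+2\tau\alpha/3)-s\cos\alpha&&\text{for the other pairs},
\end{align*}
where $s=(1-\tau)s_0$. We have $u(0)=v(0)=c_*$, and on $[0,1]$,
\begin{align*}
u'&\ge-s_0(\cos2\alpha-\cos4\alpha)+(1-s_0)\frac\alpha3\sin\frac{11\alpha}3>-0.029+0.042>0,\\
v'&\ge s_0\Bigl(\cos\frac{8\alpha}3+\cos\alpha\Bigr)-\frac{2\alpha}3>0.20-0.14>0.
\end{align*}
Thus $\diam A\le r_*$, and Lemma~\ref{lem:simplex} gives $\FR(L^3_3)\le r_*/2$.

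For the lower bound we apply Proposition~\ref{prop:phases} with $r=r_*$ and $\kappa^2=0.61$. The Hermitian operators of trace one on $\C^2$ form an affine space of dimension three. By Carath\'eodory's theorem, $T_\mu=T_{\tilde\mu}$ for a probability measure $\tilde\mu$ with at most four atoms, all in $\spt\mu$. Since $c_*>0.697$, we get
\[
\tr T_\mu^2\ge\frac14+\frac34c_*^2>0.614,
\qquad
\sin^2\frac{r_*}2=\frac{1-c_*}2<0.1515<\kappa^2\sin^2\frac\pi6.
\]
This verifies~\eqref{eq:hypotheses}.

Suppose that $(z_j)$ is a $2$-star of scale $r_*$. On the space of sequences in $\C^2$ with $z_{j+5}=\zeta^2z_j$, the shift is unitary for the inner product obtained by averaging over a period. Its eigenvalues are $e^{\ii\beta}$ with $\beta\in\{4\alpha,-2\alpha,10\alpha,-8\alpha,16\alpha\}$. Decomposing $(z_j)$ into eigenvectors shows that
\[
\frac15\sum_{j=0}^4\Bigl(\operatorname{Re}\langle z_{j+1},z_j\rangle,\ \operatorname{Re}\langle\zeta^{-1}z_{j+2},z_j\rangle\Bigr)
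\]
is a convex combination of the five points $(\cos\beta,\cos(2\beta-10\alpha))$. These are
\[
P_0,\quad P_1,\quad(-\tfrac12,-\tfrac12),\quad(\cos8\alpha,\cos4\alpha),\quad(-\cos\alpha,\cos8\alpha).
\]
Each of the last three is smaller than $P_0$ in both coordinates. So all five lie on or below the line through $P_0$ and $P_1$, and no convex combination has both coordinates greater than $c_*$. This contradicts~\eqref{eq:star}.

Proposition~\ref{prop:phases}, together with~\eqref{eq:survival} and Lemma~\ref{lem:measures}, now gives $\FR(L^3_3)\ge r_*/2$.
\end{proof}

\subsection{Homogeneous space forms}

By Wolf's classification~\cite[\S2.7]{W}, a homogeneous manifold of constant curvature one is a quotient of a sphere by a finite group of real, complex or quaternionic unit scalars. In odd dimension $d\ge3$ it is therefore a space $L^d_p$, or $d\equiv3\pmod4$ and the group is binary dihedral or one of the three binary polyhedral groups.

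\begin{Cor}\label{cor:space-forms}
Let $M=\Sp^d/\Gamma$ be a homogeneous spherical space form of odd dimension $d\ge3$. Suppose that $\Gamma$ is cyclic of order $p\ge d+1$, or binary dihedral of order $2p$ with $p\ge\max\{d+1,6\}$. Then
\[
\FR(M)=\frac{d+1}{4(d+2)}\,\sys(M),\qquad\sys(M)=\frac{2\pi}p.
\]
In each odd dimension this covers all but finitely many homogeneous spherical space forms.
\end{Cor}

\begin{proof}
The cyclic case is Theorem~\ref{thm:lens}. In the other case $p$ is even and $\Gamma$ is generated by $\zeta$ and the quaternion $\mathbf j$. The elements outside $\langle\zeta\rangle$ are antiunitary and send every $z$ to a vector orthogonal to $\C z$. They induce an involution $\iota$ of $\hat M\coloneqq L^d_p$ that moves each point by $\pi/2$ and acts freely on $\CP^n$. Thus $M=\hat M/\iota$ has systole $2\pi/p$ and is an orientable manifold fibred by circles of that length. Proposition~\ref{prop:upper} gives the upper bound.

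Put $k\coloneqq n+1$ and $r\coloneqq r_k<\pi/6$. A finite subset of $M$ of diameter at most $r$ has exactly two lifts to $\hat M$ of diameter at most $r$, and both are isometric to it. To see this, lift one point, and take the unique lifts of the other points within distance $r$ of it. If $\hat x$ and $\hat y$ are two of these, the lift of $y$ nearest to $\hat x$ is within $3r<\pi/2$ of $\hat y$, and so equals $\hat y$.

Hence each $\mu\in\cP_r(M)$ has two lifts to $\cP_r(\hat M)$, which are interchanged by $\iota$. This pair depends continuously on $\mu$, because a weak limit of lifts again has support of diameter at most $r$. The map $\Psi$ for $\hat M$ given by Lemma~\ref{lem:range} commutes with $\iota$. It therefore descends to a continuous map
\[
\cP_r(M)\longrightarrow Y_k(M)=Y_k(\hat M)/\iota,
\]
whose composition with $\delta$ is homotopic to the inclusion. The class $[M]$ is nonzero in $H_d(Y_k(M);\Z)$, since its transfer $[\hat M]$ is nonzero by~\eqref{eq:survival}. Lemma~\ref{lem:measures} gives the lower bound.
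\end{proof}

\section{On Question~\ref*{que:small}}\label{sec:question}

The preceding results determine the missing values up to a relative error of about $1/p$, independently of the dimension.

\begin{Prop}
Let $4\le p\le d$ and $k\coloneqq\lfloor p/2\rfloor$. Then
\[
\frac{\pi}{2p}\cdot\frac{2k}{2k+1}\le\FR(L^d_p)<\frac{\pi}{2p}\cdot\frac{d+1}{d+2}.
\]
\end{Prop}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:range}, \eqref{eq:survival} and Lemma~\ref{lem:measures}. The upper bound is Theorem~\ref{thm:strict}.
\end{proof}

The proof of Theorem~\ref{thm:three} suggests a candidate for the exact value. Put $m\coloneqq d+2$ and $\beta_a\coloneqq\frac{2\pi}m(\frac1p+a)$ for $a\in\Z/m\Z$, and consider the finite linear program
\[
c(p,d)\coloneqq\max_\omega\ \min_{1\le l\le(d+1)/2}\ \sum_a\omega_a\cos(l\beta_a),
\]
where $\omega$ ranges over probability vectors. In the cases solved by Theorems~\ref{thm:lens} and~\ref{thm:three}, the filling radius equals $\frac12\arccos c(p,d)$. We do not know whether this remains true for the other pairs with $p\ge3$. For fixed $p$ and large $d$, the estimate~\eqref{eq:hypotheses} is no longer available at the scale needed, and configurations other than stars may matter. The quotients by the quaternion group and by the binary polyhedral groups, as well as the inhomogeneous lens spaces, are also not treated here.

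\end{document}
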